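\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lang}{\mathrm{Lang}}

\title{Short Proofs for Comparing and Complementing\\
Finite Automata over the Unary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the two main upper bounds
of Czerwi\'nski, D\k{e}bski, Gogasz, Hoi, Jain, Skrzypczak, Stephan and Tan
for unary automata with at most $n$ states.

(1) Inclusion and equality of NFAs are decidable in time
$2^{O((n\log n)^{1/3})}$ and space $O((n\log n)^{1/3})$. One exhaustive
search achieves both bounds. It computes no normal form and makes no use
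of prime numbers, which occur only in its analysis.

(2) The complement of the language of a UFA (unambiguous finite automaton)
has a UFA of quasipolynomial size. The short proof lowers the bound from
$n^{\log n+O(1)}$ to $n^{O(\log n/\log\log n)}$. By a recent result of
Pabbaraju on Boolean functions, this is optimal up to the constant in the
exponent.
\end{abstract}

\section{Introduction}

\noindent
This paper is about nondeterministic finite automata (NFAs) over a
one-letter alphabet. Its main subject is the comparison problem: given
NFAs $N_1,N_2$ with at most $n$ states each, decide whether
$\Lang(N_1)\subseteq\Lang(N_2)$.

Stockmeyer and Meyer \cite{SM73} showed that already universality is
\textbf{coNP}-hard. Chrobak's determinisation \cite{Ch86} solves the
comparison problem in time $2^{O((n\log n)^{1/2})}$. Fernau and Krebs
\cite{FK17} derived a lower bound with exponent $n^{1/3}$ from the
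Exponential Time Hypothesis; nothing below depends on that hypothesis.
Czerwi\'nski et al.\ \cite[Theorem~2]{CDG23} brought the time down to
$2^{O((n\log n)^{1/3})}$ and the space to $O((n\log n)^{1/3})$. This is the
main theorem reproved here.

Their proof puts both automata into Chrobak Normal Form and aligns the
stems. It sorts the primes into two sets according to how they occur
together in cycle lengths, and it obtains a modulus $r$ from one of these
sets, estimating it by the prime number theorem. It then builds two
auxiliary automata with cycles of lengths $rq^2$ and compares them by two
alternative conditions. The space bound takes a second version of the
algorithm, which relies on Chrobak Normal Form being computable in
\textbf{NLOGSPACE}.

The present proof keeps one idea from \cite{CDG23}: once the length of the
input is fixed modulo a suitable $r$, the remaining periods can be
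separated by the Chinese Remainder Theorem. The rest is replaced by three
observations.
\begin{itemize}
\item The modulus can be written down at once. It is
  $\mathrm{lcm}(1,\ldots,T)$ times the product of the cycle lengths above
  $T^2$, where $T$ is about $(n\log n)^{1/3}$. No classification of primes
  is needed.
\item The first automaton can be handled one period at a time. Only a
  covering question about the second automaton remains, so there is one
  condition to test and there are no auxiliary automata.
\item The test is sound for every modulus. Hence the algorithm can try all
  small moduli and never has to find or store the cycles. This removes the
  normal form and the separate treatment of space.
\end{itemize}
The outside facts used in this proof are the Chinese Remainder Theorem,
Legendre's formula for the prime factors of a factorial and Savitch's
Theorem.

The same preparation gives a short proof of the second upper bound of
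\cite{CDG23}, on complementing unambiguous automata (UFAs). Raskin
\cite{Ra18} showed that the complement can need
$n^{(\log\log\log n)^{\Omega(1)}}$ states. D\k{e}bski \cite{De17} obtained
the upper bound $n^{O(\log n)}$, and \cite[Theorem~3]{CDG23} sharpened it to
$n^{\log n+O(1)}$. The splitting step used below is that of \cite{CDG23};
it is an arithmetic form of the standard decision tree argument for
unambiguous DNFs, see \cite{Go15}. Here the analysis along the branches of
the recursion is replaced by an induction on the number of prime factors.
Removing the small primes beforehand then improves the bound.
Table~\ref{tab:results} lists the results. The results of \cite{CDG23} on
concatenation, on comparing UFAs and on $\omega$-words are not revisited.

\begin{table}[t]
\caption{Bounds for unary automata with at most $n$ states.}
\label{tab:results}
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|}
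\hline
Problem & Earlier Bound & Source & Present Bound & Source\\
\hline
NFA comparison, time & $2^{O((n\log n)^{1/3})}$ & \cite{CDG23}
  & same & Theorem~\ref{th:compare}\\
NFA comparison, space & $O((n\log n)^{1/3})$ & \cite{CDG23}
  & same & Theorem~\ref{th:compare}\\
UFA complement, upper & $n^{\log n+O(1)}$ & \cite{CDG23}
  & $n^{O(\log n/\log\log n)}$ & Theorem~\ref{th:complement}\\
UFA complement, lower & $n^{(\log\log\log n)^{\Omega(1)}}$ & \cite{Ra18}
  & $n^{\Omega(\log n/\log\log n)}$ & Proposition~\ref{pr:lower}\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Technical Concepts and Methods}

\noindent
Logarithms are to base $2$, and space bounds refer to the work tape. A set
$S\subseteq\Z$ has \emph{period} $m\geq1$ if $S+m=S$; the period need not be
the least one. A \emph{class of modulus} $d\geq 1$ is a set $s+d\Z$.

\subsection{Finite Automata}

\noindent
A unary NFA is a directed graph whose vertices are called states, with some
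states marked as initial and some as accepting. An \emph{accepting run} is
a walk from an initial to an accepting state. Words are identified with
their lengths, so the language of the NFA is the set of lengths of its
accepting runs. A UFA has at most one accepting run of each length. A
\emph{cycle} is a simple directed cycle, possibly a loop.

Fix an NFA with at most $n$ states and language $L$. For $1\leq m\leq n$,
let $X_m$ be the set of states lying on a closed walk of length $m$. For
$X\subseteq X_m$, let
\[
 R_m(X)=\{x\in\Z:\text{some accepting run visiting $X$ has length}
          \equiv x \pmod m\}.
\]
This set has period $m$. Write $R_m$ for $R_m(X_m)$. Furthermore, choose
vertex-disjoint cycles $C_1,\ldots,C_j$ greedily, until every cycle meets
one of them. Their lengths $m_1,\ldots,m_j$ add up to at most $n$.

The next lemma is a variant of Chrobak's theorem \cite{Ch86}. Direct
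arguments in a similar spirit were given by Gawrychowski \cite{Ga11} and
Sawa \cite{Sa13}.

\begin{lemma}\label{le:periodic}
(a) If $x\geq2n^2$ and $x\in R_m(X)$, then some accepting run of length
exactly $x$ visits $X$.

(b) The unions $\bigcup_{i\leq j}R_{m_i}(C_i)$ and $\bigcup_{m\leq n}R_m$
are equal, and they agree with $L$ on all $x\geq2n^2$.
\end{lemma}

\begin{proof}
(a) Follow a run by recording its current state, its length modulo $m$ and
whether it has visited $X$. These triples form a graph with at most $2nm$
vertices, and $x\in R_m(X)$ is a reachability statement in this graph. A
shortest path witnessing it gives an accepting run which visits $X$ and has
a length $x'<2nm\leq x$ with $x'\equiv x\pmod m$. At a visit to $X$, insert
$(x-x')/m$ copies of a closed walk of length $m$.

(b) A run of length at least $n$ contains a cycle and therefore visits some
$C_i$. So for $x\geq2n^2$, using (a) in the last step,
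\[
 x\in L\ \Rightarrow\ x\in\bigcup_{i\leq j}R_{m_i}(C_i)
 \ \Rightarrow\ x\in\bigcup_{m\leq n}R_m\ \Rightarrow\ x\in L.
\]
Both unions have period $n!$, so they agree on all of $\Z$.
\end{proof}

\subsection{Chebyshev's Bound}

\noindent
Let $\Lambda(t)=\mathrm{lcm}(1,\ldots,t)$. Then $\Lambda(T)\leq4^T$ whenever
$T$ is a power of two. The classical argument is as follows. The quotient
$\Lambda(2t)/\Lambda(t)$ is the product of those primes $p$ which have a
power $p^e$ in the interval $(t,2t]$. The exponent of such a $p$ in
$\binom{2t}{t}$ is
$\sum_{i\geq1}(\lfloor2t/p^i\rfloor-2\lfloor t/p^i\rfloor)$, where no term
is negative and the term for $i=e$ is $1$. Hence
$\Lambda(2t)\leq\binom{2t}{t}\Lambda(t)\leq4^t\Lambda(t)$, and the bound
follows by induction.

\section{The Comparison Algorithm for Nondeterministic Automata}

\begin{theorem}[Czerwi\'nski et al.\ \cite{CDG23}]\label{th:compare}
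There is a deterministic algorithm which, given unary NFAs $N_1,N_2$ with
at most $n$ states each, decides whether $\Lang(N_1)\subseteq\Lang(N_2)$ in
time $2^{O((n\log n)^{1/3})}$ and space $O((n\log n)^{1/3})$. The same bounds
hold for equality and universality.
\end{theorem}

\begin{proof}
Assume $n\geq2$ and let $T$ be the least power of two with
$T^3\geq n\lceil\log n\rceil$. Denote the sets $R_m$ of $N_1$ by $A_m$ and
those of $N_2$ by $B_m$, and put $B=B_1\cup\ldots\cup B_n$. By
Lemma~\ref{le:periodic}(b) and periodicity,
$\Lang(N_1)\subseteq\Lang(N_2)$ iff this inclusion holds for the lengths
below $2n^2$ and $A_m\subseteq B$ for all $m\leq n$.

Let $B[d]$ be the union of those $B_k$, $k\leq n$, for which $k$ divides
$d$. This is a subset of $B$ with period $d$.

\begin{claim}\label{cl:cover}
There is a positive integer $r_0\leq8^T$ such that, for all positive
multiples $r$ of $r_0$ and all $s$, if $s+r\Z\subseteq B$ then
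$s+r\Z\subseteq B[rq]$ for some $q\leq n$.
\end{claim}

\noindent
To prove the claim, take the lengths $m_1,\ldots,m_j$ of the chosen cycles
of $N_2$ and put
\[
 r_0=\Lambda(T)\cdot\prod_{i:\,m_i>T^2}m_i .
\]
The product has at most $n/T^2$ factors, so
$r_0\leq4^T\cdot n^{n/T^2}\leq8^T$.

For each prime $p\leq n$, let $q_p$ be the largest power of $p$ not
exceeding $n$. Then every $m_i$ divides some $rq_p$. Indeed, if $m_i>T^2$
then $m_i$ divides $r$. If $m_i\leq T^2$, write $m_i$ as a product of powers
of distinct primes. At most one of these powers exceeds $T$; that one
divides some $q_p$, and the product of the others divides $\Lambda(T)$.
As $B=\bigcup_iB_{m_i}$ by Lemma~\ref{le:periodic}(b), it follows that
$B=\bigcup_pB[rq_p]$.

Suppose that for every $p$ there is a $t_p$ with $s+rt_p\notin B[rq_p]$. The
Chinese Remainder Theorem gives a $t$ with $t\equiv t_p\pmod{q_p}$ for all
$p$. Then $s+rt\equiv s+rt_p\pmod{rq_p}$ for all $p$, so $s+rt\notin B$.
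This proves the claim.

\medskip
\noindent
The algorithm is the following.
\begin{enumerate}
\item Reject if some $x<2n^2$ is accepted by $N_1$ and not by $N_2$.
\item For each $m=1,\ldots,n$, try all $r=m,2m,\ldots,8^Tm$, and reject if
  none of them satisfies the condition
  \begin{quote}
  for every $s\in A_m$ with $0\leq s<r$ there is a $q\leq n$ such that
  $s,\ s+r,\ \ldots,\ s+(q-1)r$ all belong to $B[rq]$.
  \end{quote}
\item Accept.
\end{enumerate}
Since $B[rq]$ has period $rq$, the test on the $q$ numbers says that
$s+r\Z\subseteq B[rq]$. Since $m$ divides $r$, the set $A_m$ is the union
of the classes $s+r\Z$ with $s\in A_m$ and $0\leq s<r$. So if any $r$
satisfies the condition, then $A_m\subseteq B$. Conversely, if
$A_m\subseteq B$, then $r=mr_0$ satisfies it by Claim~\ref{cl:cover}. Thus
the algorithm is correct.

The algorithm consists of a constant number of nested loops over numbers
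bounded by $2n^28^T$, which have $O(T)$ bits. Besides arithmetic on these
numbers, it only tests whether a length below $2n^2$ is accepted and whether
a number is in $A_m$ or $B_k$. The first test is reachability in a graph of
pairs (state, number of steps), and so is membership of a state in $X_m$.
With the latter as a subroutine, the second test is reachability in the
graph of triples from Lemma~\ref{le:periodic}(a). All these graphs have
size polynomial in $n$, and Savitch's Theorem \cite{Sa70} decides
reachability in such graphs in space $O(\log^2n)$ and time
$2^{O(\log^2n)}$. Altogether the space is $O(T)$ and the time is $2^{O(T)}$.

Equality takes two comparisons. For universality, let $N_1$ be the
one-state automaton accepting every word.
\end{proof}

\section{Unambiguous Automata and their Complements}

\subsection{The Upper Bound}

\noindent
The \emph{restriction} of a set $S\subseteq\Z$ to the class $s+r\Z$ is
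$\{t\in\Z:s+rt\in S\}$. If $S$ has period $m$, the restriction has period
$m/\gcd(m,r)$. Restrictions of disjoint sets to the same class are disjoint.

A \emph{$D$-partition for $S$} is a partition of $\Z$ into classes of
modulus at most $D$, each of which lies inside $S$ or is disjoint from $S$.
If the restrictions of $S$ to all $r$ classes of modulus $r$ have
$D$-partitions, then their images under the maps $t\mapsto s+rt$ together
form an $rD$-partition for $S$.

\begin{lemma}\label{le:partition}
Let $S_1,\ldots,S_j\subseteq\Z$ be pairwise disjoint. Suppose that each
$S_i$ has a period $m_i\leq n$ with at most $h$ prime factors, counted with
multiplicity. Then $S=\bigcup_iS_i$ has an $n^h$-partition.
\end{lemma}

\begin{proof}
Use induction on $h$, and discard the empty $S_i$. If $h=0$ or no set is
left, then $S$ is $\emptyset$ or $\Z$ and one class suffices. Otherwise
$\gcd(m_i,m_1)>1$ for all $i>1$, since nonempty sets with coprime periods
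intersect by the Chinese Remainder Theorem. Restrict the sets to any class
of modulus $m_1$. The period of $S_1$ becomes $1$ and every other period
loses a prime factor. So each of these restrictions of $S$ has an
$n^{h-1}$-partition, and $S$ has an $m_1n^{h-1}$-partition.
\end{proof}

\noindent
The next theorem implies the bounds of \cite[Theorem~3]{CDG23}, which are
$n^{\log n+O(1)}$ states and time $n^{O(\log n)}$.

\begin{theorem}\label{th:complement}
From a unary UFA with at most $n$ states one can compute a UFA for the
complement of its language, where both the number of states and the
running time are $n^{O(\log n/\log\log n)}$.
\end{theorem}

\begin{proof}
Assume $n\geq4$. Let $L$ be the language, $S_i=R_{m_i}(C_i)$ and
$S=\bigcup_iS_i$. By Lemma~\ref{le:periodic}(b), $S$ agrees with $L$ from
$2n^2$ onwards.

The $S_i$ are pairwise disjoint (compare the normal form for UFAs in
\cite{JMR91}). Otherwise some $x\geq2n^2$ lies in $S_i\cap S_k$ with
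$i\neq k$. By Lemma~\ref{le:periodic}(a), the unique accepting run of length
$x$ visits both $C_i$ and $C_k$. Insert either $m_k$ turns around $C_i$ or
$m_i$ turns around $C_k$. The two resulting accepting runs have the same
length, but the first visits $C_i$ more often. This contradicts
unambiguity.

Put
\[
 y=\bigl\lceil\sqrt{\log n}\,\bigr\rceil,\qquad
 r=(y!)^{\lceil\log n\rceil},\qquad
 h=\lfloor\log n/\log y\rfloor,\qquad D=rn^h.
\]
Then $\log r\leq\lceil\log n\rceil\, y\log y$ and
$h\leq2\log n/\log\log n$, so $D=n^{O(\log n/\log\log n)}$. The number
$m_i/\gcd(m_i,r)$ has no prime factor up to $y$, hence it has at most $h$
prime factors. Thus Lemma~\ref{le:partition} applies to the restrictions of
the $S_i$ to each class of modulus $r$, and $S$ has a $D$-partition.

The new automaton starts with a path of states $0,\ldots,2n^2-1$, where $0$
is initial and $x$ is accepting iff $x\notin L$. For each $d\leq D$ it has
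a cycle of states $0,\ldots,d-1$, which is entered from the end of the path
at position $2n^2\bmod d$. Position $a$ of this cycle is accepting iff
$a+d\Z$ is a class of the partition and is disjoint from $S$. A length
$x\geq2n^2$ has one run into each cycle, ending at position $x\bmod d$.
As $x$ lies in exactly one class of the partition, exactly one of these runs
is accepting if $x\notin L$, and none is otherwise. So this is a UFA for
the complement, with at most $2n^2+D^2$ states.

The cycles $C_i$ and the tables of the sets $S_i$ are found by graph search
in polynomial time. The recursion of Lemma~\ref{le:partition} makes at most
$(h+1)D$ calls in total, each on at most $n$ tables of at most $n$ bits.
The running time is therefore polynomial in $n$ and $D$.
\end{proof}

\noindent
As in \cite{CDG23}, the bound extends to unions by
$L\cup H=L\cup(H\cap\overline L)$. The intersection uses the product
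automaton, and the disjoint union puts two UFAs side by side.

\subsection{A Matching Lower Bound}

\noindent
This subsection is a supplement and is not used in the proofs above. It
rests on the following result of Pabbaraju \cite[Theorem~1]{Pa26}. For every
large $k$ there is a Boolean function $f$ of $k^2$ variables such that
\begin{enumerate}
\item[(i)] $f$ is a disjunction of terms with $O(k)$ literals each, no two
  of which are satisfied by the same assignment;
\item[(ii)] for some $z$ with $f(z)=0$, every set of coordinates whose
  values in $z$ force $f=0$ has $\Omega(k^2)$ elements.
\end{enumerate}
G\"o\"os, Kiefer and Yuan \cite{GKY22} used functions of this kind for
automata over the binary alphabet. Below they are combined with the coding
of assignments by residues from \cite{SM73}.

\begin{propo}\label{pr:lower}
For every large $n$ there is a unary UFA with at most $n$ states such that
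every NFA for the complement has $n^{\Omega(\log n/\log\log n)}$ states.
\end{propo}

\begin{proof}
Let $p_1,\ldots,p_{k^2}$ be the first $k^2$ primes; by Chebyshev's estimates
they are bounded by $k^{O(1)}$. Let $\beta(x)$ be the assignment whose
$i$-th bit is $1$ iff $p_i$ divides $x$, and let
$L=\{x\geq0:f(\beta(x))=1\}$. Each term is checked by one cycle with one
initial state, whose length is the product of the primes of the variables
in the term. There are $k^{O(k)}$ terms, so by (i) these cycles form a UFA
for $L$ with at most $2^{ck\log k}$ states, for a constant $c$.

Suppose that an NFA with $s$ states recognises the complement. Choose
$x\geq s$ with $\beta(x)=z$. An accepting run of length $x$ contains a cycle
of some length $d\leq s$, so $x+dt\notin L$ for all $t\geq0$. Let $I$ be the
set of those $i$ for which $p_i$ divides $d$. By the Chinese Remainder
Theorem, every assignment agreeing with $z$ on $I$ equals $\beta(x+dt)$ for
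some $t\geq0$ and is thus a zero of $f$. By (ii), $|I|=\Omega(k^2)$, and so
$s\geq d\geq|I|!=2^{\Omega(k^2\log k)}$. Finally take the largest $k$ with
$ck\log k\leq\log n$, which is $\Theta(\log n/\log\log n)$.
\end{proof}

\section{Summary and Conclusion}

\noindent
Both upper bounds come from restricting periodic sets to residue classes.

(1) For NFAs, some modulus of at most $8^T$, with
$T=\Theta((n\log n)^{1/3})$, reduces the relevant periods to prime powers.
A class is then covered only if the powers of a single prime suffice to
cover it. Searching for such a modulus gives the time and the space bound
of \cite{CDG23} together.

(2) For UFAs, the periods of two nonempty parts share a prime, so restricting
modulo one of them removes a prime factor from all of them. With
Proposition~\ref{pr:lower}, this determines the state complexity of
complementing unary UFAs as $n^{\Theta(\log n/\log\log n)}$.

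\begin{thebibliography}{99}

\bibitem{Ch86}
M.~Chrobak. Finite automata and unary languages.
\emph{Theoretical Computer Science}, 47:149--158, 1986.

\bibitem{CDG23}
W.~Czerwi\'nski, M.~D\k{e}bski, T.~Gogasz, G.~Hoi, S.~Jain, M.~Skrzypczak,
F.~Stephan and C.~Tan. Languages given by finite automata over the unary
alphabet. \emph{FSTTCS 2023}, LIPIcs 284, 22:1--22:20. Theorem numbers refer
to the long version, arXiv:2302.06435.

\bibitem{De17}
M.~D\k{e}bski. Master's thesis, 2017. Quoted after \cite{CDG23}.

\bibitem{FK17}
H.~Fernau and A.~Krebs. Problems on finite automata and the Exponential
Time Hypothesis. \emph{Algorithms}, 10(1):24, 2017.

\bibitem{Ga11}
P.~Gawrychowski. Chrobak normal form revisited, with applications.
\emph{CIAA 2011}, Springer.

\bibitem{Go15}
M.~G\"o\"os. Lower bounds for clique vs.\ independent set. \emph{FOCS 2015}.

\bibitem{GKY22}
M.~G\"o\"os, S.~Kiefer and W.~Yuan. Lower bounds for unambiguous automata
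via communication complexity. \emph{ICALP 2022}; arXiv:2109.09155.

\bibitem{JMR91}
T.~Jiang, E.~McDowell and B.~Ravikumar. The structure and complexity of
minimal NFA's over a unary alphabet. \emph{FSTTCS 1991}, LNCS 560.

\bibitem{Pa26}
C.~Pabbaraju. Optimal unambiguous DNFs and Alon-Saks-Seymour.
Preprint, arXiv:2608.02533, 2026.

\bibitem{Ra18}
M.~Raskin. A superpolynomial lower bound for the size of non-deterministic
complement of an unambiguous automaton. \emph{ICALP 2018}, LIPIcs 107,
138:1--138:11.

\bibitem{Sa70}
W.~J.~Savitch. Relationships between nondeterministic and deterministic tape
complexities. \emph{Journal of Computer and System Sciences},
4(2):177--192, 1970.

\bibitem{Sa13}
Z.~Sawa. Efficient construction of semilinear representations of languages
accepted by unary nondeterministic finite automata.
\emph{Fundamenta Informaticae}, 123(1), 2013.

\bibitem{SM73}
L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time.
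\emph{STOC 1973}, 1--9.

\end{thebibliography}
\end{document}
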